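\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The sharp range for the compressible Navier--Stokes equations]
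{Global well-posedness for the compressible Navier--Stokes equations in critical Besov spaces: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Miao and Zhang constructed global solutions of the barotropic compressible Navier--Stokes equations for small data with high frequencies in critical $L^p$ Besov spaces, for certain $p\le4$. We find the exact range of $p$ in every dimension $n\ge2$. With the momentum as datum, global well-posedness with the critical space-time bounds holds for $p<8n/(n-1)$, and these bounds fail for $p\ge 8n/(n-1)$. Thus they hold in the whole range $p<2n$ of the local theory if and only if $n\le5$. When $n\ge7$, the constant state is unstable in the uniform norm for some $p<2n$.
\end{abstract}
\maketitle

\section{Introduction}

The barotropic compressible Navier--Stokes system in $\R^+\times\R^n$, $n\ge2$, reads
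\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla P(\rho)=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),
\end{cases}
\end{equation}
where $\cA=\mu\Delta+(\lambda+\mu)\nabla\dv$, $\mu>0$, $\nu:=\lambda+2\mu>0$, and $P$ is smooth. We work near a constant density $\bar\rho$ with $P'(\bar\rho)>0$, and rescale so that $\bar\rho=P'(\bar\rho)=1$. We write $a=\rho-1$, $m=\rho u$ and $U=(a,m)$.

Smooth solutions exist locally by Nash \cite{Nash}, and globally near equilibrium by Matsumura and Nishida \cite{MN}. Apart from the pressure, \eqref{NS} has the scaling of the incompressible equations, and the corresponding critical spaces for $(a,u)$ are $\dot B^{n/p}_{p,1}\times\dot B^{n/p-1}_{p,1}$. In these spaces the problem is locally well-posed for $p<2n$ (see \cite{D14}) and ill-posed for $p\ge2n$ \cite{CMZ15,IO}. Large values of $p$ matter because, as in Cannone's theorem \cite{Can} for incompressible flows, they admit rapidly oscillating velocities of large amplitude.

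The global theory began with Danchin \cite{D00} for $p=2$. Chen, Miao and Zhang \cite{CMZ} extended it by means of the hybrid norms
\[
\|f\|_{\dot{\mathcal B}^{s,s'}_{2,p}}=\sum_{k\le0}2^{ks}\|\Delta_kf\|_{L^2}+\sum_{k>0}2^{ks'}\|\Delta_kf\|_{L^p};
\]
see also Charve and Danchin \cite{CD} and Haspot \cite{Has}. (The position of the threshold between the two sums plays no role below.)

\begin{theorem}[\cite{CMZ}]\label{old}
Let $2\le p<2n$ and $p\le\min(4,\frac{2n}{n-2})$. If $\eta=\|a_0\|_{\dot{\mathcal B}^{n/2-1,n/p}_{2,p}}+\|u_0\|_{\dot{\mathcal B}^{n/2-1,n/p-1}_{2,p}}$ is small, then \eqref{NS} has a global solution, unique if $p\le n$. In particular it satisfies
\begin{equation}\label{bound}
\|a\|_{L^\infty(\R^+;\dot B^{n/p}_{p,1})}+\|(a,u)\|_{L^2(\R^+;\dot B^{n/p}_{p,1})}+\|\nabla u\|_{L^1(\R^+;\dot B^{n/p}_{p,1})}\le M\eta .
\end{equation}
\end{theorem}

Guo, Song and Yang \cite{GSY} reached $p<6$ for $n=3$, by imposing an $L^q$ condition on the low frequencies of $(a_0,m_0)$. They raised the question of reaching $p<2n$ in higher dimensions. Chen and Guo \cite{CG} then brought in local smoothing estimates for the wave equation and obtained
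\[
p<\min\Big(2n,\frac{6n}{n-1}\Big),
\]
which answers the question for $n\le4$. To our knowledge this is the largest range known. Strichartz estimates had been used earlier by Fang, Zhang and Zi \cite{FZZ} to relax the low frequency condition on the acoustic part.

The following heuristic explains the correct threshold. A velocity of unit frequency and of size $\eta$ in $L^p$ is damped in unit time. Its stress $u\otimes u$, however, leaves behind sound waves of every frequency $\kappa\ll1$, of size $\kappa\eta^2$ in $L^{p/2}$. Such a wave lives for a time $\kappa^{-2}$. If it fills a ball of radius $\kappa^{-2}$, its amplitude is $\eta^2\kappa^{1+4n/p}$. If it also converges to the centre, the amplitude there is larger by a factor $\kappa^{-(n-1)/2}$ during its whole life. It then contributes $\eta^2\kappa^{4n/p-(n-1)/2}$ to $\int\|\nabla u\|_{L^\infty}dt$. This is summable over dyadic $\kappa$ exactly when
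\[
p<p_n:=\frac{8n}{n-1}.
\]

To prove that nothing worse happens, we split the low frequencies as $V+W$. The wave $V$ is the linear response to the high frequencies. We show that its source decays quickly in time, and we estimate it by local smoothing. The remainder $W$ is measured, at frequency $\kappa$, in $L^2$ on cubes of side $\kappa^{-2}$ and in $\ell^q$ over the cubes. Sound crosses only a few such cubes before it is damped, so the Green matrix loses nothing in these norms. The use of the momentum at low frequencies comes from \cite{HZ,GSY}, and the use of local smoothing from \cite{CG}. For the high frequencies we adapt the Lagrangian method of \cite{D14}.

Let $E^p_T$ be the set of pairs $(a,u)$ such that
\[
a\in C([0,T];\dot B^{n/p}_{p,1}),\quad \inf(1+a)>0,\quad u\in L^2(0,T;\dot B^{n/p}_{p,1}),\quad\nabla u\in L^1(0,T;\dot B^{n/p}_{p,1}).
\]
Solutions and their initial values are understood in the sense of distributions.

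\begin{theorem}\label{main}
Let $n\ge2$ and $4<p<p_n$. There are $\eta_0,M>0$ such that, if
\begin{equation}\label{data}
\eta:=\|a_0\|_{\dot{\mathcal B}^{n/2-1,n/p}_{2,p}}+\|m_0\|_{\dot{\mathcal B}^{n/2-1,n/p-1}_{2,p}}\le\eta_0,
\end{equation}
then \eqref{NS} has a global solution satisfying \eqref{bound}. It is unique in $E^p_T$ for every $T$, and $m$ is continuous and bounded by $M\eta$ in $\dot B^{n/p-1}_{p,1}+\dot B^{n/p}_{p,1}$.

The same holds if the low frequency part of \eqref{data} is replaced by $\sum_{k\le0}2^{k\sigma}\|\Delta_k(a_0,m_0)\|_{L^{p_0}}$, where $p_0<p$ and either
\[
\text{\rm(i)}\ \ 2\le p_0<4,\ \ \sigma=\frac{2n}{p_0}-\frac n2-1,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ 4\le p_0<\frac{p_n}2,\ \ \sigma<\frac{2n}{p_0}-\frac{n+1}2.
\]
\end{theorem}

The second theorem shows that $p_n$ is sharp. Let $\mathcal S_0$ be the set of real divergence-free Schwartz fields with spectrum in $\{3\le|\xi|\le5\}$. For $\rho_0=1$ and $u_0\in\mathcal S_0$, the norm in \eqref{data} is equivalent to $\|u_0\|_{L^p}$, and there is a maximal smooth solution, with $(a,u)$ taking values in $H^\infty$. Fix a compact interval $\mathcal I\subset(0,\infty)$ which contains $1$ in its interior and on which $P'>0$.

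\begin{theorem}\label{sharp}
{\rm(1)} Let $n\ge2$ and $p_n\le p<\infty$. For all $\eta,M>0$ there is $u_0\in\mathcal S_0$ with $\|u_0\|_{L^p}\le\eta$ and the following property. If the smooth solution with data $(1,u_0)$ is global and its density stays in $\mathcal I$, then
\[
\|\rho-1\|_{L^2(\R^+;L^\infty)}\ge M\qquad\text{and}\qquad\|\dv u\|_{L^1(\R^+;L^\infty)}\ge M.
\]

{\rm(2)} Let $n\ge4$ and $\frac{4(2n-1)}{n-3}<p<\infty$. There is $c_0>0$ such that, for every $\eta>0$, some $u_0\in\mathcal S_0$ with $\|u_0\|_{L^p}\le\eta$ gives a smooth solution which either breaks down in finite time or satisfies $\sup_{t,x}|\rho-1|\ge c_0$.
\end{theorem}

\begin{remark}
The upper limits for $p$ compare as follows.
\[
\begin{array}{c|cccccc}
n&2&3&4&5&6&\to\infty\\ \hline
\text{\cite{CG}}&4&6&8&15/2&36/5&6\\
p_n&16&12&32/3&10&48/5&8
\end{array}
\]
The data spaces grow with $p$, so requiring $p>4$ excludes no data. The data of Theorem \ref{old} satisfy \eqref{data}, by the product laws in \cite[Proposition 7.3]{CMZ}. Those of \cite{GSY,CG} fall under (i) or (ii), by Bernstein's inequality. We do not claim that the low frequency norm of the data is propagated. All the solutions in \cite{CMZ,GSY,CG} have $\rho-1$ small in $L^2(\R^+;L^\infty)$, so Theorem \ref{sharp} limits each of these theories; see also Remark \ref{cont}.
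\end{remark}

\begin{remark}
For $n\le4$ we have $p_n>2n$. This does not conflict with \cite{CMZ15,IO}, which measure the velocity in $\dot B^{n/p-1}_{p,1}$. We neither assume nor prove such a bound on $u$, and for large $p$ multiplication by the density is not bounded on that space. By \cite[Proposition 2.9]{CMZ}, Theorem \ref{main} applies for small $\varepsilon$ to
\[
\rho_0=1,\qquad u_0=\varepsilon^{-\alpha}\sin(x_1/\varepsilon)\phi(x),\qquad \phi\in\mathcal S(\R^n),\quad 0\le\alpha<\frac{9-n}8 .
\]
For $n=3$ this allows $\alpha<3/4$, compared with $1/4$ in \cite{CMZ} and $1/2$ in \cite{GSY,CG}.
\end{remark}

\begin{remark}
We have $p_n\ge2n$ exactly when $n\le5$, and $\frac{4(2n-1)}{n-3}<2n$ exactly when $n\ge7$. Theorem \ref{sharp} does not assert blow-up, and global solutions may exist for $p\ge p_n$ in classes larger than \eqref{bound}. If one asks only that $\rho$ stay uniformly close to $1$, then the question of the range $p<2n$ remains undecided here in dimension $6$ alone.
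\end{remark}

The paper is organized as follows. Section 2 introduces the function spaces. Section 3 treats the Lam\'e system with variable density, and Section 4 the Green matrix. Section 5 contains the local theory and the high frequency estimate. Theorems \ref{main} and \ref{sharp} are proved in Sections 6 and 7. Three auxiliary lemmas are collected in the appendix.

\section{Littlewood--Paley theory and the function spaces}

\subsection{Littlewood--Paley theory}
Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$. Put $S_j=\chi(2^{-j}D)$, $\Delta_j=S_{j+1}-S_j$ and $f_j=\Delta_jf$. We consider only distributions with $S_jf\to0$ uniformly as $j\to-\infty$. We write $\br t=1+|t|$, $\|\cdot\|_\gamma=\|\cdot\|_{L^\gamma(\R^n)}$ and $\phi_j(x)=2^{jn}\br{2^jx}^{-n-1}$. If $f$ has spectrum in $|\xi|\les2^j$, then
\begin{equation}\label{pointwise}
|\p^\beta f|\les2^{j|\beta|}\phi_j*|f|.
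\end{equation}

For $2\le p<\infty$ and $s\in\R$ we set
\[
\|f\|_{X^s}=\sum_{j\in\mathbb Z}2^{jn/p}(1+2^j)^s\|f_j\|_p,\qquad X=X^0=\dot B^{n/p}_{p,1},\qquad\XX=X\times X^{-1}.
\]
Thus $X^{-1}=\dot B^{n/p-1}_{p,1}+\dot B^{n/p}_{p,1}$ and $\|f\|_{X^1}\simeq\|f\|_X+\|\nabla f\|_X$. The space $X$ is an algebra embedded in $L^\infty$, and smooth functions vanishing at $0$ act smoothly on a neighbourhood of $0$ in $X$; see \cite[Chapter 2]{BCD}. We put $\cE_T=L^2(0,T;X)\cap L^1(0,T;X^1)$.

\subsection{The amalgam norms}
For $j\le0$ let $R_j=4^{-j}$. Let $\cQ_j$ be the partition of $\R^n$ into dyadic cubes of side $R_j$, and let $I_{j,i}=[iR_j,(i+1)R_j)$ for $i\ge0$. For $q,\gamma\ge2$ define
\begin{gather*}
\|f\|_{q;j}=\big\|\,\|f\|_{L^2(Q)}\big\|_{\ell^q(\cQ_j)},\qquad
\|g\|_{q,\gamma;j,i}=\big\|\,\|g\|_{L^\gamma(I_{j,i}\times Q)}\big\|_{\ell^q(\cQ_j)},\\
\|g\|_{Y^q_j}=\sum_{i\ge0}\big\|\,\|g\|_{L^1(I_{j,i};L^2(Q))}\big\|_{\ell^q(\cQ_j)}.
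\end{gather*}
These norms are monotone in the modulus of the function, and invariant under spatial translations up to a constant depending on $n$. Hence convolution in $x$ with an $L^1$ kernel is bounded for each of them.

\begin{lemma}\label{amalgam}
Let $j,k\le0$. Put $\Gamma_d=4^{nd(1/2-1/q)}$ for $d\ge0$ and $\Gamma_d=4^{-d}$ for $d<0$. Then
\begin{gather}
\|f\|_{q;j}\le\Gamma_{-j}\|f\|_q,\qquad\|f\|_{q;k}\le\Gamma_{(j-k)_+}\|f\|_{q;j},\label{cubes}\\
\|g\|_{Y^q_k}\le\Gamma_{j-k}\min\Big\{\int_0^\infty\|g(t)\|_{q;j}\,dt,\ \ 2^{-j}\sum_{i\ge0}\|g\|_{q,2;j,i}\Big\},\label{Ycubes}\\
\|f_j\|_\gamma\les2^{jn(1/2-1/\gamma)}\|f_j\|_{q;j}\qquad(q\le\gamma\le\infty).\label{bern}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{cubes} follow from H\"older's inequality and $\ell^2\subset\ell^q$. With Minkowski's inequality they give the first bound in \eqref{Ycubes}. For the second, restrict $g$ to $I_{j,i}$, apply the Cauchy--Schwarz inequality in time, and change cubes as in \eqref{cubes}. The interval $I_{j,i}$ lies in one interval $I_{k,i'}$ if $k\le j$, and it is the union of $4^{k-j}$ of them if $k>j$. For \eqref{bern}, pass to cubes of side $2^{-j}\le R_j$, which does not increase the norm, and use \eqref{pointwise}.
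\end{proof}

\section{Regularizing effect of the Lam\'e system with variable density}

Let $\rho_0=1+a_0$. We consider
\begin{equation}\label{lame}
\p_t(\rho_0v)-\cA v=f,\qquad\rho_0v|_{t=0}=m_0.
\end{equation}
The next estimate holds for all finite $p$, because its proof multiplies by $a_0$ only in $X$. The argument is of Da Prato--Grisvard type \cite{DG}.

\begin{proposition}\label{Plame}
Let $0<T\le L$, $L\ge1$, and let $\|a_0\|_X$ be small. For $m_0\in X^{-1}$ and $f\in L^1(0,T;X^{-1})$, problem \eqref{lame} has a unique solution $v\in\cE_T$, and
\[
\|v\|_{\cE_T}\le C_L\big(\|m_0\|_{X^{-1}}+\|f\|_{L^1_TX^{-1}}\big).
\]
The solution operator is an analytic function of $a_0\in X$.
\end{proposition}

\begin{proof}
Let $|\arg z|\le3\pi/4$, $|z|\ge1/L$ and $\mathcal R_z=(z-\cA)^{-1}$. We have $\|\mathcal R_zg_j\|_p\les(|z|+4^j)^{-1}\|g_j\|_p$. Hence $\mathcal R_z$ maps $X^s$ to $X^{s+\theta}$ with norm $\les|z|^{\theta/2-1}$, for $0\le\theta\le2$. Expand
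\[
(z\rho_0-\cA)^{-1}=\sum_{k\ge0}\mathcal R_z(-za_0\mathcal R_z)^k .
\]
For $\alpha\in\{-2,0\}$ and $\beta\in\{0,1\}$, each term with $k\ge1$ maps $X^\alpha$ to $X^\beta$ with norm at most $C_L(C\|a_0\|_X)^k|z|^{(\beta-\alpha)/2-1}$. In particular $\rho_0^{-1}\cA$, with domain $X^2$, generates an analytic semigroup on $X$.

Put $\mathcal T(t)=e^{t\rho_0^{-1}\cA}\rho_0^{-1}$. It is the integral of $(2\pi\ii)^{-1}e^{tz}(z\rho_0-\cA)^{-1}$ over the boundary of $\{|\arg z|\le3\pi/4,\ |z|\ge1/t\}$. The term $k=0$ gives $e^{t\cA}$, which obeys the usual heat estimates. Therefore
\[
\|\mathcal T(t)\|_{X^\alpha\to X^\beta}\le C_Lt^{-(\beta-\alpha)/2},\qquad0<t\le L.
\]
For $j\ge0$, the two values of $\alpha$ give
\[
\|\mathcal T(t)g_j\|_{X^\beta}\les t^{-\beta/2}\min(2^j,t^{-1}2^{-j})\|g_j\|_{X^{-1}}.
\]
The scalar factor is bounded in $L^2_t$ if $\beta=0$, and in $L^1_t$ if $\beta=1$, uniformly in $j$. For $S_0g$ we use $\alpha=0$. Summing, $\|\mathcal T(\cdot)g\|_{\cE_T}\le C_L\|g\|_{X^{-1}}$.

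Duhamel's formula and the density of $X$ in $X^{-1}$ now give existence and the estimate. The same bounds apply term by term to the power series in $a_0$, which proves analyticity. Finally, if $m_0=f=0$, then $w=\int_0^tv$ satisfies $\cA w=\rho_0\p_tw\in L^2_TX$ and $w(0)=0$. It is thus a strong solution for the semigroup, and $w=0$.
\end{proof}

\section{Green's matrix of the linearized system}

Let $\mathbb S(B)=\mu(B+B^T)+\lambda(\operatorname{tr}B)\Id$, so that $\cA u=\dv\mathbb S(Du)$. System \eqref{NS} can be written as
\begin{equation}\label{eqU}
\p_tU=\cL U+\cD\cN(U),
\end{equation}
where $\cL U=(-\dv m,\ \cA m-\nabla a)$, $\cD(B_1,B_2)=\big(0,\dv(B_1+\mathbb S(DB_2))\big)$ and
\[
\cN(U)=\Big(-\frac{m\otimes m}{1+a}-\big(P(1+a)-P(1)-a\big)\Id,\ -\frac{am}{1+a}\Big).
\]
The function $\cN$ vanishes to second order at $0$. On frequencies $2^j\les1$, the operator $\cD$ gains a factor $2^j$.

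At high frequencies we need one known fact. It follows from \cite[Lemma 4.2 and Proposition 4.4]{CMZ} and the heat estimate for the solenoidal part. For each fixed $j_0$,
\begin{equation}\label{highlin}
\|e^{t\cL}(1-S_{j_0})U\|_{X\times X}\le Ce^{-ct}\|(1-S_{j_0})U\|_{\XX},\qquad t\ge1.
\end{equation}

Fix $j_*\le0$ with $2^{j_*+3}\nu\le1$, and let $\Omega=|\xi|(1-\nu^2|\xi|^2/4)^{1/2}$. For $|\xi|\le1/\nu$, the eigenvalues of the symbol of $\cL$ are $-\mu|\xi|^2$ and $-\frac\nu2|\xi|^2\pm\ii\Omega$, and the corresponding projections are symbols of order zero. Moreover, $\Omega-|\xi|$ is a symbol of order three. So, as in \cite{GSY}, on the spectrum of $\Delta_j$ with $j\le j_*$ the symbol of $e^{t\cL}$ equals
\[
\sum_{\iota\in\{0,\pm1\}}e^{\ii\iota t|\xi|}M^\iota_j(t,\xi),\qquad|\p_\xi^\beta M_j^\iota|\les2^{-j|\beta|}e^{-c4^jt},
\]
with $M_j^\iota$ supported in $|\xi|\simeq2^j$. Consequently
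\begin{equation}\label{factor}
|e^{t\cL}f_j|\les e^{-c4^jt}\sum_\iota\phi_j*|e^{\ii\iota t|D|}f_j|.
\end{equation}
The kernel $\mathcal G_j$ of this symbol is $O(2^{jn}e^{-c4^jt})$, and integration by parts gives
\begin{equation}\label{cone}
|\mathcal G_j(t,x)|\les e^{-c4^jt}\,2^{jn}\br{2^jx}^{-2n-1}\qquad\text{for }|x|\ge2t.
\end{equation}
The kernel of $e^{\pm\ii t|D|}$, localized to $|\xi|\simeq2^j$, obeys the same bounds without the exponential. We also obtain the crude estimate
\begin{equation}\label{crude}
\|e^{t\cL}f_j\|_\gamma\les\br t^n\|f_j\|_\gamma,\qquad1\le\gamma\le\infty,\quad j\le j_*.
\end{equation}

\begin{proposition}\label{Pamalgam}
Let $j\le j_*$ and $q\ge2$. Then $\|e^{t\cL}f_j\|_{q;j}\les e^{-c4^jt}\|f_j\|_{q;j}$. Moreover, $z(t)=e^{t\cL}f_j+\int_0^te^{(t-\tau)\cL}g_j(\tau)\,d\tau$ satisfies
\[
\sum_{i\ge0}\sup_{t\in I_{j,i}}\|z(t)\|_{q;j}\les\|f_j\|_{q;j}+\|g_j\|_{Y^q_j}.
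\]
\end{proposition}

\begin{proof}
For $Q,Q'\in\cQ_j$ at distance $d$, we claim that
\[
\|\mathcal G_j(t)*(1_{Q'}f)\|_{L^2(Q)}\les e^{-c4^jt}\br{d/R_j}^{-n-1}\|f\|_{L^2(Q')}.
\]
If $d\ge2t+R_j$, this follows from \eqref{cone}. Otherwise we use Plancherel's theorem, and absorb $\br{d/R_j}^{n+1}\les\br{4^jt}^{n+1}$ in the exponential. Both assertions follow from the claim by Young's inequality, applied in the cube index and in $i$.
\end{proof}

We next use the local smoothing theorem. It states that
\[
\|e^{\pm\ii t|D|}f\|_{L^\gamma([1,2]\times\R^n)}\le C\|f\|_{W^{s,\gamma}},\qquad s>\frac{n-1}2-\frac n\gamma,
\]
for $\frac{2(n+1)}{n-1}\le\gamma<\infty$ (Bourgain and Demeter \cite{BD}; see also \cite{BHS}), and for $4\le\gamma<\infty$ when $n=2$ (Guth, Wang and Zhang \cite{GWZ}). Define
\[
b'=\max(4,n),\qquad\frac1b=\frac12-\frac1{b'}.
\]
In every dimension the theorem covers all finite $\gamma\ge b$. For these exponents $\frac{n-1}2-\frac n\gamma\ge0$.

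\begin{proposition}\label{Psmooth}
Let $4\le r<\infty$, $b\le\gamma\le r$, $0<\varepsilon<1/4$, $k\le j\le j_*$ and $\tau\ge0$. Then $z(t)=1_{t\ge\tau}\,e^{(t-\tau)\cL}f_k$ satisfies
\[
\|z\|_{r,\gamma;j,i}\le C_\varepsilon\br i^ne^{-c4^k(iR_j-\tau)_+}\,2^{j(\frac{2n}r-\frac{n-1}2-\frac{n+2}\gamma-\varepsilon)}\|f_k\|_r.
\]
\end{proposition}

\begin{proof}
Let $T=(i+1)R_j$. Partition $\R^n$ into cubes $Q$ of side $T$ which are unions of cubes of $\cQ_j$. We claim that
\begin{equation}\label{locsm}
\big\|\,\|e^{\ii\iota t|D|}f_k\|_{L^\gamma([0,T]\times Q)}\big\|_{\ell^r}\les\br{2^kT}^{\frac{n-1}2-\frac n\gamma+\varepsilon}\,T^{\frac{n+1}\gamma-\frac nr}\|f_k\|_r.
\end{equation}
If $\iota=0$ or $2^kT\le1$, the function is bounded by $C\phi_k*|f_k|$, and \eqref{locsm} is H\"older's inequality.

Otherwise, write the propagator as a convolution with its localized kernel, and split $f_k=1_{5Q}f_k+1_{(5Q)^c}f_k$. On $[0,T]\times Q$ the contribution of the second part is again bounded by $C\phi_k*|f_k|$. For the first part, we rescale the local smoothing theorem and sum over dyadic time intervals. This gives the bound
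\[
CT^{1/\gamma}(2^kT)^{\frac{n-1}2-\frac n\gamma+\varepsilon}\|f_k\|_{L^\gamma(5Q)}.
\]
H\"older's inequality on $5Q$ and summation over $Q$ yield \eqref{locsm}.

Since $\gamma\le r$, passing to the smaller cubes of $\cQ_j$ does not increase the left side of \eqref{locsm}. The proposition follows from \eqref{factor} and $\br{2^kT}\les\br i2^{-j}$.
\end{proof}

\section{The system in Lagrangian coordinates}

\subsection{Local solutions}
In this section $2\le p<\infty$ is arbitrary.

\begin{proposition}\label{Plocal}
For every $L\ge1$ there are $\eta_L,C_L>0$ such that, if $\|U_0\|_\XX\le\eta_L$, then \eqref{NS} has a solution in $E^p_L$. It is unique in $E^p_T$ for all $T\le L$. Moreover, $U\in C([0,L];\XX)$ and
\[
\|U\|_{L^\infty_L\XX}+\|U\|_{L^2_LX}+\|u\|_{\cE_L}\le C_L\|U_0\|_\XX.
\]
\end{proposition}

\begin{proof}
For later use we add a force $\dv G$, with $G\in L^1_TX$, to the momentum equation. Let $\psi$ be the flow of $u$, and put
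\[
v=u\circ\psi,\qquad\tilde a=a\circ\psi,\qquad A=D\psi=\Id+\int_0^tDv,\qquad\tilde G=(G\circ\psi)\cof A.
\]
As in \cite{D14}, the system becomes
\begin{equation}\label{lag}
1+\tilde a=\frac{\rho_0}{\det A},\qquad\p_t(\rho_0v)-\cA v=\dv\big(\mathcal H(a_0,v)+\tilde G\big),\qquad\rho_0v|_{t=0}=m_0,
\end{equation}
where
\[
\mathcal H(a_0,v)=\mathbb S(Dv\,A^{-1})\cof A-\mathbb S(Dv)-\big(P(\rho_0/\det A)-P(1)\big)\cof A.
\]
By Lemma \ref{Lflow}, the change of variables preserves $C([0,T];X)\times\cE_T$ in both directions, as long as the velocity is small in $L^1_TX^1$. The two weak formulations are equivalent. Indeed, both extend to compactly supported test functions $\zeta$ with $\zeta,\nabla\zeta$ continuous and $\p_t\zeta\in L^2_tL^\infty$, and this class is invariant under the change of variables.

Let $\Phi(U_0,\tilde G,v)$ be the solution of \eqref{lame} with $f=\dv(\mathcal H(a_0,v)+\tilde G)$. Since $X$ is an algebra, $\mathcal H$ is smooth near $0$ as a map $X\times\cE_T\to L^1_TX$. Its linear part is $-(a_0-\int_0^t\dv v)\Id$. By Proposition \ref{Plame}, $\Phi$ is smooth near the origin, with bounds uniform in $T\le L$. The operator $\mathcal B=\p_v\Phi(0)$ satisfies
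\[
\|\mathcal Bv\|_{\cE_t}\le C_L\int_0^t\|v\|_{\cE_\tau}\,d\tau,
\]
so $1-\mathcal B$ is invertible by a Neumann series. For small $(U_0,\tilde G)$, the map $v\mapsto(1-\mathcal B)^{-1}(\Phi-\mathcal Bv)$ is a contraction on a fixed small ball of $\cE_T$. Its fixed point solves \eqref{lag} and is a $C^1$ function of $(U_0,\tilde G)$.

Taking $\tilde G=0$ gives existence and the bounds. For $m$ we use that the momentum equation gives $\p_tm\in L^1_TX^{-1}$. Any solution in $E^p_T$ is small in $\cE_\tau$ for small $\tau$, so it agrees with the fixed point on $[0,\tau]$. Restarting from later times, after decreasing $\eta_L$, proves uniqueness.
\end{proof}

The derivative at the origin of $U_0\mapsto(\tilde a,v)$ is $e^{t\cL}$. Hence the difference of two small solutions of \eqref{lag}, with data of size at most $\eta'$, satisfies
\begin{equation}\label{diff}
\|(\delta\tilde a,\delta v)-e^{t\cL}\delta U_0\|_{L^\infty_TX\times\cE_T}\le\varpi\|\delta U_0\|_\XX+C_L\|\delta\tilde G\|_{L^1_TX},
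\end{equation}
where $\varpi\to0$ as $\eta'\to0$, for fixed $L$.

\subsection{High frequency estimate}
Fix $j_0=j_*-4n-2$ and $S=S_{j_0}$. For a solution on $[0,T]$ put
\begin{gather*}
U^\ell=SU,\qquad U^h=U-U^\ell,\qquad h(t)=\|U^h(t)\|_X,\qquad u^\flat=\frac{m^\ell}{1+a^\ell},\\
F=\cN(U)-\cN(U^\ell),\qquad\Theta=\|U\|_{L^2_TX}+\|U\|_{L^\infty_T\XX}.
\end{gather*}
If $\Theta$ is small, then $a$ and $U^\ell$ are small in $L^\infty$. The formula for $\cN$ then gives
\begin{equation}\label{Fp}
\|F(t)\|_p\les\|U(t)\|_X\,h(t).
\end{equation}
Applying $S$ to \eqref{eqU}, we obtain
\begin{equation}\label{eqlow}
\p_tU^\ell=\cL U^\ell+S\cD\big(\cN(U^\ell)+F\big).
\end{equation}
Thus $(1+a^\ell,u^\flat)$ solves \eqref{NS} with an added force $\dv G$, where
\begin{equation}\label{G}
\|G\|_X\les\|F\|_p+\|(1-S)\cN(U^\ell)\|_{X^1}\les\|U\|_X^2.
\end{equation}

\begin{proposition}\label{Phigh}
For each $\varepsilon_0>0$ there are $L\ge2$ and $C,\eta_1>0$ with the following property. Let $\Theta\le\eta_1$, $t_0\in[0,T]$ and $J=[t_0,t_0+L]\cap[0,T]$. Then
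\begin{align}
\|h\|_{L^2(J)}+\|\nabla(u-u^\flat)\|_{L^1(J;X)}&\le C\|U^h(t_0)\|_\XX+C\|G\|_{L^1(J;X)},\label{h1}\\
\|h\|_{L^2(J\cap[t_0+L-1,t_0+L])}&\le\varepsilon_0\|U^h(t_0)\|_\XX+C\|G\|_{L^1(J;X)}.\label{h2}
\end{align}
\end{proposition}

\begin{proof}
Start the flows $\psi,\psi^\flat$ of $u,u^\flat$ at time $t_0$. Both Lagrangian solutions are of size $O_L(\Theta)$, by Proposition \ref{Plocal} and because $\|a^\ell\|_{X^1}+\|u^\flat\|_{X^2}\les\Theta$. So \eqref{diff} applies, with $\delta U_0=U^h(t_0)$ and $\|\delta\tilde G\|_{L^1X}\les\|G\|_{L^1X}$. To return to Eulerian variables, we write
\begin{gather*}
a^h\circ\psi=\delta\tilde a+a^\ell\circ\psi^\flat-a^\ell\circ\psi,\qquad
(u-u^\flat)\circ\psi=\delta v+u^\flat\circ\psi^\flat-u^\flat\circ\psi,\\
m^h=\rho(u-u^\flat)+a^hu^\flat.
\end{gather*}
Lemma \ref{Lflow} gives
\begin{align*}
h(t)&\le C_0\|(\delta\tilde a,\delta v)(t)\|_X+C_L\Theta\|\delta v\|_{L^1(J;X^1)},\\
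\|(u-u^\flat)(t)\|_{X^1}&\le C_0\|\delta v(t)\|_{X^1}+C_L\Theta\|\delta v\|_{L^1(J;X^1)},
\end{align*}
with $C_0$ independent of $L$. Now \eqref{h1} follows from \eqref{diff}. Using also \eqref{highlin}, we get \eqref{h2} with the constant $Ce^{-cL}+C_L(\varpi+\Theta)$ in place of $\varepsilon_0$. We choose first $L$ and then $\eta_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Condition \eqref{data} is case (i) with $p_0=2$. In both cases $\sigma\le n/p_0-1$, so Bernstein's inequality gives
\begin{equation}\label{datap}
\|U_0\|_\XX+\sum_{k\le0}2^{k(n/p-1)}\|\Delta_kU_0\|_p\les\eta.
\end{equation}
Put $r_0=\max(4,p/2,p_0)$, and choose $r$ with $r_0<r<\min(p,p_n/2)$. Since $r<\frac{4n}{n-1}\le8$, both $\frac2r$ and $\frac1r+\frac1{b'}$ exceed $\frac14$. We may therefore fix $q$ with
\begin{equation}\label{q}
2\le q<4,\qquad\frac1q\le\min\Big(\frac2r,\ \frac1r+\frac1{b'}\Big),\qquad q\ge p_0\ \text{ in case (i)}.
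\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{Papriori}
There are $\eta_1,C>0$, independent of $T$, such that every solution in $E^p_T$ with $\eta+\Theta\le\eta_1$ satisfies
\[
\Theta+\|\nabla u\|_{L^1_TX}\le C\bar\eta,\qquad\text{where }\ \bar\eta:=\eta+\Theta^2.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Decay of the high frequencies.}
Let $N\ge1$ be an integer, to be fixed in Step 2. We show that, if $\eta_1$ is small in terms of $N$, then
\begin{equation}\label{step1}
\|\br t^Nh\|_{L^2_T}+\|\br t^NF\|_{L^1_TL^p}+\|\nabla(u-u^\flat)\|_{L^1_TX}\les\eta.
\end{equation}
Introduce
\[
\omega_j(t)=2^{(2n+1)j}(1+4^jt)^N,\qquad l(t)=\sum_{j\le j_0}\omega_j(t)\|U^\ell_j(t)\|_{p;j}.
\]
By \eqref{cubes} we have $\|f\|_{p;j}\le2^{-jn}\|f\|_p$, so $l\in L^2(0,T)$. Note that
\[
\omega_k/\omega_j\le2^{(2n+1)(k-j)+2N(k-j)_+},\qquad2^{(2n+1+2N)j}\br t^N\le\omega_j(t).
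\]
Lemma \ref{Lmeyer} with $K=2n+2N+2$, together with \eqref{cubes} and \eqref{bern}, therefore gives
\begin{equation}\label{tame}
\sum_{k\le j_0}\omega_k\|\Delta_k\cN(U^\ell)\|_{p;k}+\br t^N\|(1-S)\cN(U^\ell)\|_{X^1}\les\|U\|_X\,l.
\end{equation}
Apply Duhamel's formula and Proposition \ref{Pamalgam} to \eqref{eqlow}, using $\omega_j(t)\le\omega_j(\tau)(1+4^j(t-\tau))^N$. The factor $2^j$ gained by $\cD$ compensates for $\|e^{-c4^jt}\|_{L^2_t}\simeq2^{-j}$. By \eqref{Fp} and \eqref{tame},
\begin{equation}\label{l}
\|l\|_{L^2_T}\les\eta+\Theta\big(\|l\|_{L^2_T}+\|\br t^Nh\|_{L^2_T}\big).
\end{equation}

Next take $\varepsilon_0=2^{-N-1}$ in Proposition \ref{Phigh}, and let $t_0=0$. As long as $t_k+L\le T$, choose $t_{k+1}\in[t_k+L-1,t_k+L]$ at which $h$ does not exceed its $L^2$ norm on that unit interval. The intervals $J_k=[t_k,t_k+L]\cap[0,T]$ cover $[0,T]$ with bounded overlap, and $\br t\simeq k+1$ on $J_k$. Put $h_k=\|U^h(t_k)\|_\XX$ and $G_k=\|G\|_{L^1(J_k;X)}$. By \eqref{h2}, $h_{k+1}\le2^{-N-1}h_k+CG_k$. Hence
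\[
\|(k+1)^Nh_k\|_{\ell^2}\les\eta+\|(k+1)^NG_k\|_{\ell^2}\les\eta+\Theta\big(\|l\|_{L^2_T}+\|\br t^Nh\|_{L^2_T}\big),
\]
where we used \eqref{Fp}, \eqref{G} and \eqref{tame}. By \eqref{h1} and $N\ge1$, the same quantity bounds $\|\br t^Nh\|_{L^2_T}+\|\nabla(u-u^\flat)\|_{L^1_TX}$. We add \eqref{l} and absorb the terms containing $\Theta$. With \eqref{Fp}, this proves \eqref{step1}.

\smallskip
\emph{Step 2. Integrability of the source.}
We show that
\begin{equation}\label{step2}
\|\br t^{2n+2}SF\|_{L^1_TL^r}\les\bar\eta.
\end{equation}
By \eqref{step1} and interpolation, it suffices to prove
\begin{equation}\label{poly}
\|\br t^{-C_1}SF\|_{L^1_TL^{r_0}}\les\bar\eta
\end{equation}
with $C_1$ depending only on $n$, and then to fix $N$ large.

Since $\|\cN(U)\|_{L^1_TX}\les\Theta^2$, Duhamel's formula with \eqref{crude} and \eqref{datap} gives
\begin{equation}\label{poly1}
\sum_{k\le j_*}\|U_k(t)\|_{n'}\les\sum_{k\le j_*}2^{k(n/p-1)}\|U_k(t)\|_p\les\bar\eta\br t^n,\qquad n':=\max(n,p).
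\end{equation}
For an integer $J\in[j_0,j_*]$, put $f=S_JU$ and $g=U-f$. Then $\cN(U)-\cN(f)=\cN'(f)g+O(|g|^2)$. Considering spectra, we see that $S_{J-2}\big(S_{J-2}\cN'(f)\cdot g\big)=0$. Both $g$ and $(1-S_{J-2})\cN'(f)$ are bounded in $L^p$ by $C\|U\|_X$. Thus
\begin{equation}\label{leak}
\big\|S_{J-2}\big(\cN(U)-\cN(S_JU)\big)\big\|_{L^1_TL^{p/2}}\les\Theta^2.
\end{equation}

Let $\Lambda_{J,\gamma}(t)=\sum_{k\le J}2^{kn}\|U_k(t)\|_\gamma$, for $r_0\le\gamma\le p$. Define $\gamma'$ by $1/\gamma'=\min(1/r_0,\,1/\gamma+1/n')$. Lemma \ref{Lmeyer}, \eqref{poly1}, and the inequalities of H\"older and Bernstein give
\[
\sum_{k\le J}2^{kn}\|\Delta_k\cN(S_JU)\|_{\gamma'}\les\bar\eta\br t^n\Lambda_{J,\gamma}.
\]
We have $\gamma'\ge\max(p/2,p_0)$. So Duhamel's formula, \eqref{crude} and \eqref{leak} yield
\[
\Lambda_{J-4,\gamma'}(t)\les\br t^n\Big(\bar\eta+\int_0^t\br\tau^n\Lambda_{J,\gamma}(\tau)\,d\tau\Big).
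\]
Start from $(J,\gamma)=(j_*,p)$, where \eqref{poly1} applies, and iterate $n$ times. Since $1/p+n/n'\ge1/r_0$, we arrive at $\Lambda_{j_0+2,r_0}\les\bar\eta\br t^{C(n)}$. Finally,
\[
SF=S\big(\cN(U)-\cN(S_{j_0+2}U)\big)+S\big(\cN(S_{j_0+2}U)-\cN(S_{j_0}U)\big).
\]
The first term is controlled by \eqref{leak}, and the second is $O(\Lambda_{j_0+2,r_0})$ in $L^{r_0}$. This proves \eqref{poly}.

\smallskip
\emph{Step 3. The wave $V$.}
Extend $F$ by zero for $t>T$. Let $(V^0,W^0)=(0,SU_0)$ in case (i), and $(V^0,W^0)=(SU_0,0)$ in case (ii). Set
\[
V(t)=e^{t\cL}V^0+\int_0^te^{(t-\tau)\cL}\cD SF(\tau)\,d\tau.
\]
Choose $0<\delta<1/4$ with $2\delta\le\frac{2n}r-\frac{n-1}2$ and, in case (ii), with $2\delta\le\frac{2n}{p_0}-\frac{n+1}2-\sigma$. The first condition can be met because $r<p_n/2$.

We apply Proposition \ref{Psmooth} with $\varepsilon=\delta$. For the integral we use the exponent $r$, together with \eqref{step2} and
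\[
\|\Delta_k\cD SF\|_r\les2^k\|SF\|_r,\qquad e^{-c4^j(iR_j-\tau)_+}\les\br i^{-2n-2}\br\tau^{2n+2}.
\]
For $V^0$ we use the exponent $p_0$, together with $\ell^{p_0}\subset\ell^r$ and $\|\Delta_kV^0\|_{p_0}\les\eta2^{-k\sigma}$; note that $\sigma<0$ in case (ii). For $j\le j_0$ we obtain
\begin{align}
\|V_j\|_{r,\gamma;j,i}&\les\bar\eta\,\br i^{-n-2}\,2^{j(1+\delta-\frac{n+2}\gamma)},\qquad\gamma\in\{b,4\},\label{V1}\\
\sum_{k\le j}\|V_k\|_{r,4;j,i}&\les\bar\eta\,\br i^{n}\,2^{j(1+\delta-\frac{n+2}4)}.\label{V2}
\end{align}
Now take $\gamma=r$ for the integral and $\gamma=p_0$ for $V^0$. H\"older's inequality in time and Bernstein's inequality then give
\[
\|V_j\|_{L^4(I_{j,i};L^p)}\les\bar\eta\,\br i^{-n-2}\,2^{j(\frac12+\delta-\frac np)}.
\]
Hence
\begin{equation}\label{V3}
\sum_j2^{jn/p}\big(\|V_j\|_{L^2L^p}+2^j\|V_j\|_{L^1L^p}\big)\les\bar\eta.
\end{equation}
Let $X_\ell$ be the space of functions in $X$ with spectrum in the support of $\chi(2^{-j_0}\cdot)$. The operator $\cL$ is bounded on $X_\ell$. Integrating the equation for $V$ over unit time intervals, we therefore also get $\|V\|_{L^\infty X}\les\bar\eta$.

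\smallskip
\emph{Step 4. The remainder $W$.}
For $W$ with values in $X_\ell$, define
\[
\|W\|_\cW=\sum_{j\le j_0}2^{j(n/2-1)}\sum_{i\ge0}\sup_{t\in I_{j,i}}\|W_j(t)\|_{q;j}.
\]
By \eqref{bern}, for $1\le s\le\infty$ and $q\le\gamma\le\infty$,
\begin{equation}\label{W1}
\sum_j2^{j(\frac n\gamma-1+\frac2s)}\|W_j\|_{L^sL^\gamma}\les\sum_j2^{j(\frac n2-1+\frac2s)}\big\|\,\|W_j\|_{q;j}\big\|_{L^s_t}\le\|W\|_\cW.
\end{equation}
We claim that, whenever $w:=\bar\eta+\|W\|_\cW$ is small,
\begin{equation}\label{nonlin}
\sum_{k\le j_0}2^{kn/2}\|\Delta_k\cN(V+W)\|_{Y^q_k}\les w^2.
\end{equation}

Apply Lemma \ref{Lmeyer} to $f=V+W$. Its majorant $B_j$ is at most $B_j^W+B_j^V$, where the last factor $\phi_j*|f_j|$ is replaced by $\phi_j*|W_j|$ and by $\phi_j*|V_j|$, respectively. By \eqref{V3} and \eqref{W1}, $\sum_k\|f_k\|_{L^2L^\infty}\les w$. Hence
\begin{equation}\label{BW}
\sum_j2^{jn/2}\int_0^\infty\|B^W_j\|_{q;j}\,dt\les w\sum_j2^{jn/2}\big\|\,\|W_j\|_{q;j}\big\|_{L^2_t}\les w^2.
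\end{equation}
For $B_j^V$, note that $b'\ge n$ and \eqref{W1} imply
\[
\sum_{k\le j}\|W_k\|_{b',b';j,i}\le R_j^{1/b'}\sum_{k\le j}\|W_k\|_{L^\infty L^{b'}}\les w\,2^{j(1-\frac{n+2}{b'})}.
\]
H\"older's inequality, \eqref{q}, \eqref{V1} and \eqref{V2} now give
\[
\|B_j^V\|_{q,2;j,i}\les\sum_{k\le j}\big(\|V_k\|_{r,4;j,i}\|V_j\|_{r,4;j,i}+\|W_k\|_{b',b';j,i}\|V_j\|_{r,b;j,i}\big)\les w^2\br i^{-2}2^{j(1+\delta-n/2)}.
\]
Therefore
\begin{equation}\label{BV}
\sum_j2^{jn/2}\,2^{-j}\sum_i\|B_j^V\|_{q,2;j,i}\les w^2.
\end{equation}
By Lemma \ref{Lmeyer} and \eqref{Ycubes}, the left side of \eqref{nonlin} is bounded by the sum of \eqref{BW} and \eqref{BV}, multiplied by
\[
C\sum_{d\in\mathbb Z}2^{-dn/2}\,2^{-K(-d)_+}\,\Gamma_d.
\]
The terms with $d\ge0$ equal $2^{-d(2n/q-n/2)}$, and they are summable because $q<4$. The others are summable if $K=n+3$. This proves \eqref{nonlin}.

Consider the Picard iterates, starting from $0$, of the equation
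\[
W(t)=e^{t\cL}W^0+\int_0^te^{(t-\tau)\cL}S\cD\cN(V+W)\,d\tau.
\]
In case (i), \eqref{cubes} and $q\ge p_0$ give
\[
\sum_j2^{j(n/2-1)}\|\Delta_jW^0\|_{q;j}\les\sum_j2^{j\sigma}\|\Delta_jW^0\|_{p_0}\les\eta.
\]
So, by Proposition \ref{Pamalgam} and \eqref{nonlin}, all the iterates satisfy $\|W\|_\cW\le C\bar\eta$. In particular they are small in $L^\infty X$. The equation is an ordinary differential equation in $X_\ell$, whose nonlinearity is Lipschitz on small balls. Hence the iterates converge on bounded time intervals, and by Fatou's lemma the limit satisfies $\|W\|_\cW\le C\bar\eta$. On $[0,T]$, both $V+W$ and $U^\ell$ solve the differential equation \eqref{eqlow}, with the same source $F$ and the same initial value. Thus $U^\ell=V+W$.

\smallskip
\emph{Step 5. Conclusion.}
By \eqref{V3} and \eqref{W1}, $\|U^\ell\|_{L^2_TX}+\|\nabla U^\ell\|_{L^1_TX}\les\bar\eta$. Since $\|\nabla u^\flat\|_X\les\|\nabla U^\ell\|_X$, estimate \eqref{step1} gives
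\[
\|U\|_{L^2_TX}+\|\nabla u\|_{L^1_TX}\les\bar\eta.
\]
Every unit interval in $[0,T]$ contains a time at which $\|U\|_X\le\|U\|_{L^2_TX}$. Applying Proposition \ref{Plocal} with $L=1$ from such times and from $t=0$, we get $\|U\|_{L^\infty_T\XX}\les\bar\eta$.
\end{proof}

\subsection{Existence and uniqueness}
Proposition \ref{Plocal} provides a solution on $[0,1]$ with $\Theta\les\eta$. It extends the solution by one unit of time whenever $\|U(t)\|_\XX$ is small. The quantity $\Theta$ is continuous in $T$, and $\Theta\le C(\eta+\Theta^2)$ as long as $\eta+\Theta\le\eta_1$. If $\eta_0$ is small, it follows that the solution is global and that $\Theta\les\eta$ for all $T$.

Proposition \ref{Papriori} and $\|u\|_X\les\|U\|_X$ give \eqref{bound} and the bound on $m$. Since $U(t)$ stays small in $\XX$, uniqueness follows by applying Proposition \ref{Plocal} on successive intervals. \qed

\section{Proof of Theorem \ref{sharp}}

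\subsection{A single focusing wave}

\begin{proposition}\label{Pwave}
There are $\theta_0,c,C>0$ such that, for $0<\theta\le\theta_0$, all sufficiently small $\kappa>0$, and $R=\kappa^{-2}$, there exist data $u_0\in\mathcal S_0$ of the two kinds below. The lower bounds hold provided that the smooth solution exists on $[0,2R]$ with density in $\mathcal I$.

{\rm(I)} For $n\ge2$: $\|u_0\|_p\le C\theta\kappa^{\frac{n-1}4-\frac{2n}p}$, and
\[
\|a\|_{L^2(R,2R;L^\infty)}\ge c\theta^2,\qquad\|\dv u\|_{L^1(R,2R;L^\infty)}\ge c\theta^2.
\]

{\rm(II)} For $n\ge4$: $\|u_0\|_p\le C\theta\kappa^{\frac{n-3}4-\frac{2n-1}p}$, and $\|a(R)\|_\infty\ge c\theta^2$.
\end{proposition}

\begin{proof}
\emph{Step 1. A duality formula.}
For data $(1,u_0)$ with $\dv u_0=0$, we have $a=\p_ta=0$ at $t=0$, and
\[
\p_t^2a-\nu\Delta\p_ta-\Delta a=\mathcal F:=\dv\dv(m\otimes u)+\Delta\big(P(\rho)-P(1)-a\big)+\nu\Delta\dv(au).
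\]
Let $\hat g$ be real, smooth and radial, supported in $\frac12\le|\xi|\le2$, and equal to $1$ near $|\xi|=1$. Define $g_\kappa$ and $\mathcal K$ by
\[
\hat g_\kappa(\xi)=\hat g(\xi/\kappa),\qquad\hat{\mathcal K}(s,\xi)=\hat g_\kappa(\xi)\,e^{-\nu|\xi|^2s/2}\,\frac{\sin\Omega s}\Omega.
\]
Fix a nonzero function $\zeta\ge0$ in $C_c^\infty(1,2)$. Define a measure $\varsigma$ on $[R,2R]$ and a number $\mathfrak m$ by
\[
\text{(I)}\ \ d\varsigma=-\p_t\big(\zeta(t/R)\cos\kappa t\big)\,dt,\ \ \mathfrak m=\kappa^{-1};\qquad\quad\text{(II)}\ \ \varsigma=\delta_R,\ \ \mathfrak m=1.
\]
The total variation of $\varsigma$ is $O(\mathfrak m)$. Writing $(\cdot,\cdot)$ for the $L^2$ pairing, Duhamel's formula gives
\begin{equation}\label{dual}
\ell:=\int(a(t),g_\kappa)\,d\varsigma(t)=\int_0^{2R}(\mathcal F(\tau),\Phi(\tau))\,d\tau,\qquad\Phi(\tau)=\int_{t>\tau}\mathcal K(t-\tau)\,d\varsigma(t).
\end{equation}

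For $0\le s\le2R$, the factors $e^{-\nu|\xi|^2s/2\pm\ii s(\Omega-|\xi|)}$ are uniformly symbols of order zero on $|\xi|\simeq\kappa$. So the usual stationary phase estimate for the wave kernel applies:
\[
|\p^\beta_{s,x}\mathcal K(s,x)|\les\kappa^{n-1+|\beta|}\br{\kappa s}^{-\frac{n-1}2}\br{\kappa(|x|-s)}^{-n-1}.
\]
Put $A=\kappa^{(3n+1)/2}$ and $\cV=\kappa^{1-2n}\mathfrak m$. We deduce that $\|\nabla^2\Phi(\tau)\|_\infty\les1$ for all $\tau$, and that
\begin{gather}
\int_0^{2R}\|\nabla^2\Phi(\tau)\|_\infty\,d\tau\les\kappa^n\mathfrak m,\qquad\|\nabla^2\Phi(0)\|_1\les A\cV,\label{Phi1}\\
\|\nabla^2\Phi(\tau)\|_\infty+\kappa^{-1}\|\p_\tau\nabla^2\Phi(\tau)\|_\infty\les A\qquad(\tau\le R/2).\label{Phi2}
\end{gather}
In case (I), the uniform bounds come from integrating the last factor of the kernel estimate in $s$, since $\varsigma$ has density $O(\kappa)$. In case (II), the first bound in \eqref{Phi1} uses that $\br s^{-(n-1)/2}$ is integrable for $n\ge4$.

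\smallskip
\emph{Step 2. Choice of the data.}
Let $\Xi=A^{-1}\p_1^2\Phi(0)$, a real Schwartz function. By \eqref{Phi1} and \eqref{Phi2}, $\|\Xi\|_\infty\les1$ and $\|\Xi\|_1\les\cV$. We claim that $\|\Xi\|_2^2\gtrsim\cV$, that is, $\|\p_1^2\Phi(0)\|_2^2\gtrsim\kappa^{n+2}\mathfrak m$.

This follows from Plancherel's theorem. In case (II), $\sin^2\Omega R$ has mean value bounded below on the annulus $|\xi|\simeq\kappa$. In case (I), consider the shell $|\Omega-\kappa|\le1/(4R)$, which has measure $\simeq\kappa^{n+1}$. There
\[
\int e^{-\nu|\xi|^2t/2}\sin\Omega t\,d\varsigma=\frac\kappa2\int\zeta(t/R)\,e^{-\nu|\xi|^2t/2}\cos\big((\Omega-\kappa)t\big)\,dt+O(1)\gtrsim\kappa^{-1}.
\]

H\"older's inequality now gives $\int\Xi^4\gtrsim\cV$. Since $\int(\Xi^2\pm\Xi)^2\,\Xi=\int(\Xi^5+\Xi^3)\pm2\int\Xi^4$, one of the two functions $f=\Xi^2\pm\Xi$ satisfies
\begin{equation}\label{f}
\Big|\int f^2\,\Xi\Big|\gtrsim\cV,\qquad\|f\|_\gamma\les\cV^{1/\gamma}\quad(1\le\gamma\le\infty),\qquad\operatorname{supp}\hat f\subset\{|\xi|\le4\kappa\}.
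\end{equation}
Note that $A\cV=\kappa^{(3-n)/2}\mathfrak m\ge1$. Set
\[
\alpha=\theta(A\cV)^{-1/2},\qquad w=\tfrac14f\sin4x_n,\qquad u_0=\alpha(\p_nw,0,\dots,0,-\p_1w).
\]
Then $u_0\in\mathcal S_0$ and $\|u_0\|_p\les\alpha\cV^{1/p}$, which is the stated bound in each case.

\smallskip
\emph{Step 3. Comparison with a shear flow.}
Let $v=e^{\mu t\Delta}u_0$. By \eqref{f} and Bernstein's inequality,
\[
v=\alpha e^{-16\mu t}f\cos(4x_n)\,\mathbf e_1+v',\qquad\|(v',\nabla v')\|_\gamma\les\alpha\kappa e^{-\mu t}\cV^{1/\gamma}.
\]
The leading term points in the direction $x_1$, along which it varies slowly. Hence $\|v\cdot\nabla v\|_2\les\alpha^2\kappa e^{-\mu t}\cV^{1/2}$. The pair $(1,v)$ solves \eqref{NS} up to the error $v\cdot\nabla v$. By Lemma \ref{Lentropy}, $Z=(a,u-v)$ satisfies
\begin{equation}\label{Z}
\sup_{t\le2R}\|Z(t)\|_2\les\alpha^2\kappa\cV^{1/2}.
\end{equation}

\smallskip
\emph{Step 4. The lower bounds.}
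Since $\rho$ and $v$ are bounded,
\[
|m\otimes u-v\otimes v|+|P(\rho)-P(1)-a|+|au|\les|v||Z|+|Z|^2.
\]
Insert this in \eqref{dual}, moving the derivatives onto $\Phi$, and recall that $\alpha^2A\cV=\theta^2$. By \eqref{Phi1} and \eqref{Z}, the terms $|Z|^2$ contribute
\[
O(\alpha^4\kappa^{n+2}\cV\mathfrak m)=O\big(\alpha^4(A\cV)^2\big)=O(\theta^4).
\]
In the terms containing $v$, the times $\tau\ge R/2$ contribute an exponentially small amount, and for $\tau\le R/2$ we use \eqref{Phi2}. The terms $|v||Z|$ then contribute $O(\alpha^3\kappa A\cV)=O(\kappa\theta^2)$.

In $\int(v\otimes v,\nabla^2\Phi)\,d\tau$ we may drop $v'$ and replace $\Phi(\tau)$ by $\Phi(0)$, with a further error $O(\kappa\theta^2)$. The function $f^2\cos8x_n$ is orthogonal to $\nabla^2\Phi(0)$. Altogether,
\[
\ell=\frac{\alpha^2A}{64\mu}\int f^2\,\Xi+O(\kappa\theta^2+\theta^4).
\]
By \eqref{f}, $|\ell|\gtrsim\theta^2$ for small $\theta$ and $\kappa$.

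In case (II), $|\ell|\les\|a(R)\|_\infty$. In case (I), $|\ell|\les\kappa\int_R^{2R}\|a\|_\infty\,dt\le\|a\|_{L^2(R,2R;L^\infty)}$. Also, integrating by parts in $t$ and using $\p_ta=-\dv u-\dv(au)$, we get
\[
|\ell|\les\int_R^{2R}\big(\|\dv u\|_\infty+\kappa^{n+1}\|au\|_1\big)\,dt\les\|\dv u\|_{L^1(R,2R;L^\infty)}+\theta^4+\kappa\theta^2.
\]
This completes the proof.
\end{proof}

\subsection{Superposition}
Part (2) of Theorem \ref{sharp} follows from (II), by fixing $\theta=\theta_0$ and letting $\kappa\to0$. We take for $c_0$ the smaller of $c\theta_0^2$ and the distance from $1$ to $\p\mathcal I$.

Suppose that part (1) fails for some $\eta$ and $M$. Then every $u_0\in\mathcal S_0$ with $\|u_0\|_p\le\eta$ gives a global solution with density in $\mathcal I$, and at least one of the two norms is less than $M$. Let $\theta$ be small, and let $k=\lceil\theta^{-6}\rceil$. Choose small $\kappa_1,\dots,\kappa_k$ such that the intervals $[R^i,2R^i]$, $R^i=\kappa_i^{-2}$, are disjoint, and let $T=2\max_iR^i$.

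Let $u_0^i$ be the corresponding data from (I). As $p\ge p_n$, we have $\|u^i_0\|_p\le C\theta$. For large $Y$, the datum $u_0^Y=\sum_iu_0^i(\cdot-iY\mathbf e_1)$ satisfies
\[
\|u_0^Y\|_p\le2Ck^{1/p}\theta\le\eta,
\]
if $\theta$ is small, because $p>8$. So the solutions $(a^i,u^i)$ and $(a^Y,u^Y)$ are all global, with density in $\mathcal I$.

Put $(\tilde\rho-1,\tilde u)=\sum_i(a^i,u^i)(t,\cdot-iY\mathbf e_1)$. Each $(a^i,u^i)$ is smooth on $[0,T]$ with values in $H^\infty$. Hence, for large $Y$, $\tilde\rho$ takes values in a slightly larger interval on which $P'>0$. Moreover, the errors with which $(\tilde\rho,\tilde u)$ solves \eqref{NS} tend to $0$ in $L^1(0,T;L^2)$ as $Y\to\infty$, since each error term couples two distinct translates. By Lemma \ref{Lentropy},
\[
(a^Y,u^Y)(t,\cdot+iY\mathbf e_1)\longrightarrow(a^i,u^i)(t)\quad\text{in }L^2_{\rm loc},\qquad\text{for each }t\le T.
\]
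Weak lower semicontinuity of the $L^\infty$ norm and Fatou's lemma, applied on each $[R^i,2R^i]$, give
\[
\liminf_{Y\to\infty}\|a^Y\|_{L^2L^\infty}\ge ck^{1/2}\theta^2\ge c\theta^{-1},\qquad\liminf_{Y\to\infty}\|\dv u^Y\|_{L^1L^\infty}\ge ck\theta^2\ge c\theta^{-4}.
\]
Both exceed $M$ for small $\theta$, which is a contradiction. \qed

\begin{remark}\label{cont}
A smooth solution cannot break down while \eqref{bound} holds with $M\eta$ small. Indeed, let $s=n+2$ and
\[
y(t)=\|a\|_{L^\infty_tB^s_{2,1}}+\|u\|_{L^\infty_tB^{s-1}_{2,1}\cap L^1_tB^{s+1}_{2,1}}.
\]
When $\|a\|_\infty$ is small, the standard tame product, transport and heat estimates \cite[Chapters 2 and 3]{BCD} give, on bounded time intervals,
\[
y(t)\le Cy(0)+C\int_0^t\big(1+\|u\|_\infty^2+\|\nabla u\|_\infty\big)\,y\,d\tau.
\]
So Theorem \ref{sharp} shows that the conclusion of Theorem \ref{main} is false for every $p\ge p_n$.
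\end{remark}

\section{Appendix}

The three lemmas below are variants of known results. For the first, see \cite[Proposition A.1]{D14}.

\begin{lemma}\label{Lflow}
Let $\psi-\mathrm{id}$ and $\psi'-\mathrm{id}$ be small in $X^1$. Then $\psi$ is a $C^1$ diffeomorphism and, for $s\in\{0,1\}$,
\[
\|f\circ\psi^{\pm1}\|_{X^s}\les\|f\|_{X^s},\qquad\|f\circ\psi-f\circ\psi'\|_{X^s}\les\|\nabla f\|_{X^s}\|\psi-\psi'\|_{X^s}.
\]
If $u$ is small in $L^1_TX^1$, then its flow satisfies $\|\psi-\mathrm{id}\|_{L^\infty_TX^1}\les\|u\|_{L^1_TX^1}$.
\end{lemma}

\begin{proof}
Composition with a bi-Lipschitz map is bounded on $\dot B^s_{p,1}$ for $0<s<1$, by the characterization through finite differences. For $0<s\le n/p$, multiplication by elements of $X$ preserves $\dot B^s_{p,1}$. Hence the identities
\[
D(f\circ\psi)=(Df\circ\psi)D\psi,\qquad D(f\circ\psi^{-1})=\big(Df\,(D\psi)^{-1}\big)\circ\psi^{-1}
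\]
carry the bound from $s$ to $s+1$. Integer indices are reached by interpolation. This proves the first estimate.

The second follows by integrating $Df$ along the segment from $\psi'$ to $\psi$. Finally, the first estimate shows that the iterates $\psi\mapsto\mathrm{id}+\int_0^tu\circ\psi$ satisfy the asserted bound. They converge uniformly to the flow, and we conclude by Fatou's lemma.
\end{proof}

The next lemma is a pointwise form of Meyer's telescoping argument \cite{Mey}.

\begin{lemma}\label{Lmeyer}
Let $f=\sum_{j\le J}f_j$, with $\sum_j\|f_j\|_\infty$ small. Then, for every integer $K\ge0$,
\[
|\Delta_k\cN(f)|\le C_K\sum_{j\le J}2^{-K(k-j)_+}\,\phi_k*B_j,\qquad B_j=\Big(\sum_{j'\le j}\phi_j*|f_{j'}|\Big)\big(\phi_j*|f_j|\big).
\]
\end{lemma}

\begin{proof}
We have $\cN(f)=\sum_jg^j$, where
\[
g^j=\cN(S_{j+1}f)-\cN(S_jf)=\int_0^1\cN'(S_jf+\theta f_j)f_j\,d\theta.
\]
Since $\cN'(0)=0$, the chain rule and \eqref{pointwise} give $|\p^\beta g^j|\les2^{j|\beta|}B_j$. For $k\le j$ we use $|\Delta_kg^j|\les\phi_k*|g^j|$. For $k>j$ we use $|\Delta_kg^j|\les2^{-kK}\phi_k*|\nabla^Kg^j|$.
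\end{proof}

The last lemma is the relative entropy estimate; see for example \cite{FJN}.

\begin{lemma}\label{Lentropy}
Let $(\rho,u)$ be a smooth solution of \eqref{NS}. Let $(\tilde\rho,\tilde u)$ be a pair with the same regularity and the same initial value, such that
\[
\p_t\tilde\rho+\dv(\tilde\rho\tilde u)=E_1,\qquad\tilde\rho(\p_t\tilde u+\tilde u\cdot\nabla\tilde u)-\cA\tilde u+\nabla P(\tilde\rho)=E_2.
\]
If both densities lie in a compact interval of $(0,\infty)$ on which $P'>0$, then
\[
\|(\rho-\tilde\rho,u-\tilde u)(t)\|_2\le C\exp\Big(C\int_0^t\|(\nabla\tilde u,\cA\tilde u)\|_\infty\,d\tau\Big)\int_0^t\|(E_1,E_2)\|_2\,d\tau.
\]
\end{lemma}

\begin{proof}
Let $\Pi''(\rho)=P'(\rho)/\rho$ and $z=u-\tilde u$. Write $\Pi(\rho|\tilde\rho)=\Pi(\rho)-\Pi(\tilde\rho)-\Pi'(\tilde\rho)(\rho-\tilde\rho)$, and define $P(\rho|\tilde\rho)$ in the same way. The equations and integration by parts give
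\begin{align*}
\frac d{dt}\int\Big(\frac12\rho|z|^2+\Pi(\rho|\tilde\rho)\Big)-\int z\cdot\cA z
=-\int\Big(&\rho z\cdot(z\cdot\nabla\tilde u)+P(\rho|\tilde\rho)\dv\tilde u+\frac{\rho-\tilde\rho}{\tilde\rho}\,z\cdot\cA\tilde u\\
&+\frac\rho{\tilde\rho}\,z\cdot E_2+\Pi''(\tilde\rho)(\rho-\tilde\rho)E_1\Big).
\end{align*}
Here $-\int z\cdot\cA z\ge0$, $\Pi(\rho|\tilde\rho)\simeq|\rho-\tilde\rho|^2$ and $|P(\rho|\tilde\rho)|\les|\rho-\tilde\rho|^2$. Gronwall's lemma concludes the proof.
\end{proof}

\end{document}
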